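# Efficient viscosity estimation from finitely many Navier–Stokes modes: the Cialenco–Glatt-Holtz conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cialenco and Glatt-Holtz (2011) conjectured that their Galerkin estimator of the viscosity in the 2D stochastic Navier–Stokes equations, which uses only the first $N$ modes, is asymptotically normal with rate $N$. We prove this for periodic and no-slip boundary conditions, in their full range of noise and weight parameters. We also show that the estimator is asymptotically efficient. Their linear estimator is equally good on the torus, but a no-slip wall gives it a dominant bias, which we compute exactly.

## 1. The problem and the results

Let $\mathcal D$ be one of the following:

- **(P)** a square two-dimensional torus, with mean-zero vector fields;
- **(W)** a smooth bounded planar domain, with no-slip walls.

Let $H$ be the usual space of divergence-free $L^2$ fields, with norm $|\cdot|$ and Leray projector $P_H$. The Stokes operator $A=-P_H\Delta$ has an orthonormal eigenbasis $(e_k)$ with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Let $P_N$ project onto the first $N$ modes, and put $Q_N=I-P_N$ and $B(u)=P_H(u\cdot\nabla u)$. Consider
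$$dU+(\nu AU+B(U))\,dt=A^{-\gamma}dW,\qquad U(0)=U_0,$$
where $W$ is a cylindrical Wiener process on $H$ and $U_0$ is deterministic. We observe $U^N=P_NU$ on a fixed interval $[0,T]$ and wish to estimate $\nu>0$.

Fix a weight $\alpha$ and put $p=1+2\alpha$ and $D_N=\int_0^T|A^{1+\alpha}U^N|^2dt$. Cialenco and Glatt-Holtz [CG] introduced three estimators:
$$\hat\nu_N=-\frac1{D_N}\int_0^T\langle A^pU^N,dU^N\rangle,$$
$$\check\nu_N=\hat\nu_N-\frac1{D_N}\int_0^T\langle A^pU^N,B(U^N)\rangle dt,\qquad
\tilde\nu_N=\hat\nu_N-\frac1{D_N}\int_0^T\langle A^pU^N,B(U)\rangle dt .$$
The *linear* estimator $\hat\nu_N$ and the *Galerkin* estimator $\check\nu_N$ can be computed from the data. The estimator $\tilde\nu_N$ requires all modes.

The parameter range for asymptotic normality in [CG] is
$$\gamma>1,\qquad \gamma<\tfrac54\ \text{ in case (W)},\qquad a:=\alpha-\gamma>-\tfrac12. \tag{1}$$

### Previous results

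For suitably regular $U_0$, [CG, Theorem 1.1] shows that all three estimators are consistent and that $N(\tilde\nu_N-\nu)$ is asymptotically normal. The authors conjecture "that $\check\nu_N$ is also asymptotically normal with the same variance and rate of convergence as $\tilde\nu_N$". They also expect $\check\nu_N$ to converge faster than $\hat\nu_N$.

The strongest later result I know for these estimators is the general theorem of Pasemann and Stannat [PS]. For a first-order nonlinearity in two dimensions, it gives at best an error $o_P(N^{-1/2+\varepsilon})$ for $\check\nu_N$ and $\hat\nu_N$, and no limit law. Normality and efficiency are classical for linear equations [HR]. For the Burgers equation observed through local measurements, normality was proved by Altmeyer, Cialenco and Pasemann [ACP] and by Janák and Priola [JP].

### New results

Unless stated otherwise, assume (1) and $U_0\in D(A^{\gamma-1/4})$.

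**Theorem 1 (the conjecture).** In both cases (P) and (W), $N(\check\nu_N-\tilde\nu_N)\to0$ in probability, and
$$N(\check\nu_N-\nu)\ \xrightarrow{d}\ \mathcal N\Big(0,\ \frac{\nu|\mathcal D|}{\pi T}\,\frac{(1+a)^2}{1+2a}\Big). \tag{2}$$
The exponent $\gamma-\frac14$ is sharp. On the torus of side $2\pi$ there is $U_0\in\bigcap_{\beta<\gamma-1/4}D(A^\beta)$ for which $N(\check\nu_N-\nu)$ is not tight.

**Theorem 2 (efficiency).** Let $\Psi\ge0$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. Let $\xi\sim\mathcal N(0,\nu|\mathcal D|/(\pi T))$. Every sequence of estimators $T_N$ based on the path of $U^N$ satisfies
$$\sup_{I\subset\mathbb R\text{ finite}}\ \liminf_{N\to\infty}\ \max_{\tau\in I}\ \mathbb E_{\nu+\tau/N}\,\Psi\big(N(T_N-\nu)-\tau\big)\ \ge\ \mathbb E\Psi(\xi).$$
Equality holds for $\check\nu_N$ with $\alpha=\gamma$.

**Theorem 3 (the linear estimator).**

(a) In case (P), $N(\hat\nu_N-\check\nu_N)\to0$ in probability. Hence $\hat\nu_N$ also satisfies (2).

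(b) In case (W), the quantity $\mathcal B=\int_0^T\int_{\partial\mathcal D}|B(U)|^2$ is almost surely finite and strictly positive, and
$$\lambda_N^{5/2-2\gamma}(\hat\nu_N-\nu)\ \xrightarrow{P}\ -\frac{32(1+a)}{(4\alpha-1)\,T|\mathcal D|}\,\mathcal B .$$

(c) In case (W) with $\gamma\ge\frac54$ and $a>-\frac12$, the estimator $\hat\nu_N$ is inconsistent.

So the expectation that $\check\nu_N$ converges faster than $\hat\nu_N$ is false on the torus and true with walls. The restriction $\gamma<5/4$, imposed in [CG] for technical reasons, is necessary for their consistency theorem.

### Method

The starting point is the treatment of the critical bias term $U_{3,\delta}$ in [JP], which develops an argument of [ACP]. That term is a non-Gaussian coefficient multiplied by a quadratic form in the stochastic convolution. One expands the coefficient in an orthonormal basis, bounds the tail uniformly, and treats the finitely many remaining terms by Gaussian moment computations. No independence between the coefficient and the noise is needed.

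We use this idea in Sections 5 and 7, expanding in the Stokes basis. The obstacle is that the direct bound on the tail is too large by a factor $N^{1/2}$. Lemma 5 reduces this loss to a logarithm, in norms built from spectral clusters.

## 2. Notation and spectral clusters

Write $V^r=D(A^{r/2})$, $|u|_r=|A^{r/2}u|$, and $b(u,v,w)=\int(u\cdot\nabla v)\cdot w$. For $u\in V^1$, the form $b$ is antisymmetric in its last two arguments. We use these standard facts.

- For $r\ge0$, $V^r$ embeds in $H^r$ and $P_H$ is bounded on $H^r$ [T].
- $V^r=H\cap H^r$ for all $r\ge0$ in case (P), and for $0\le r<\frac12$ in case (W) [FM].
- $\lambda_k\sim\ell k$, where $\ell=4\pi/|\mathcal D|$ [M].
- For $\gamma>1$ and $U_0\in V^1$ there is a unique solution, and almost surely $U\in C([0,T];V^1)\cap L^2(0,T;V^2)$ [GZ, CG].

Constants in $\lesssim$ do not depend on $N$, $n$ or $t$. In pathwise statements about $U$ they may be random. Put
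$$\Lambda=\sqrt{\lambda_N},\qquad \sigma=2p-4\gamma=2+4a>0 .$$

Let $\Pi_n$ be the spectral projector of $A^{1/2}$ on $(n-1,n]$. Define the cluster norms
$$[x]_r=\sup_{n\ge1}n^{r+1/2}|\Pi_nx| .$$
Then $|x|_{r'}\lesssim[x]_r\lesssim|x|_{r+1/2}$ for $r'<r$.

**Lemma 4.**

(i) For each $\varepsilon>0$, $\dim\Pi_nH\lesssim n^{1+\varepsilon}$.

(ii) In case (W), $|\Pi_nf|\lesssim n^{-1}\|f\|_{H^1}$ for all $f\in\mathcal X:=H\cap H^1$.

*Proof.* In case (P), part (i) follows by counting lattice points in an annulus. In case (W) we adapt the Rellich argument for the Dirichlet Laplacian [HT, X].

Let $u\in\Pi_nH$, let $\mathbf n$ be the outer normal, and let $m$ be a smooth vector field. Put
$$L_mu=m\cdot\nabla u-u\cdot\nabla m+(\operatorname{div}m)u .$$
Its components are $\sum_j\partial_j(m_ju_i-u_jm_i)$, so it is divergence-free. On the boundary it equals $(m\cdot\mathbf n)\partial_{\mathbf n}u$. This is tangential, because $\mathbf n\cdot\partial_{\mathbf n}u=\operatorname{div}u=0$ there.

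Thus $L_mu\in H$, and $\langle Au,L_mu\rangle=-\int\Delta u\cdot L_mu$. Integration by parts gives
$$-\int\Delta u\cdot(m\cdot\nabla u)=\sum_{i,j}\int\partial_im_j\,\partial_iu\cdot\partial_ju-\frac12\int(\operatorname{div}m)|\nabla u|^2-\frac12\int_{\partial\mathcal D}(m\cdot\mathbf n)|\partial_{\mathbf n}u|^2. \tag{3}$$

We have $|(A-n^2)u|+|L_mu|\lesssim n|u|$ and $|\langle u,L_mu\rangle|\lesssim|u|^2$. Hence $|\langle Au,L_mu\rangle|\lesssim n^2|u|^2$. Choosing $m=\mathbf n$ on the boundary in (3) yields
$$\|\partial_{\mathbf n}u\|_{L^2(\partial\mathcal D)}\lesssim n|u| .$$
With $u=A^{-1}\Pi_nf$, this proves (ii):
$$|\Pi_nf|^2=\langle f,Au\rangle=\int\nabla f:\nabla u-\int_{\partial\mathcal D}f\cdot\partial_{\mathbf n}u\lesssim n^{-1}\|f\|_{H^1}|\Pi_nf| .$$

For (i), take $m(x)=x$. Then $L_mu=x\cdot\nabla u+u$ is orthogonal to $u$. For every real $\mu$, (3) gives
$$\frac12\int_{\partial\mathcal D}(x\cdot\mathbf n)|\partial_{\mathbf n}u|^2=|u|_1^2-\langle(A-\mu)u,L_mu\rangle .$$
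Let $E$ be the spectral subspace of $A^{1/2}$ for a subinterval of $(n-1,n]$ of length $\delta$. For $u\in E$ and a suitable $\mu$, the last term is $O(\delta n^2|u|^2)$. Fix $\delta$ small, independently of $n$. Then $\|\partial_{\mathbf n}u\|_{L^2(\partial\mathcal D)}\gtrsim n|u|$ on $E$.

Suppose $\dim E>Cn^{1+\varepsilon}$ with $C$ large. Then for some nonzero $u\in E$, all Fourier coefficients of $\partial_{\mathbf n}u$ of order at most $n^{1+\varepsilon}$ vanish on every boundary curve. The trace theorem gives
$$n|u|\lesssim n^{-(1+\varepsilon)j}\|\partial_{\mathbf n}u\|_{H^j(\partial\mathcal D)}\lesssim n^{-(1+\varepsilon)j}\,n^{j+2}|u| .$$
For $j>1/\varepsilon$ and large $n$ this is impossible. Since $O(1/\delta)$ such subintervals cover $(n-1,n]$, part (i) follows. ∎

## 3. Transfer across the spectral cutoff

Define
$$F_N(v;y,z)=b(v,Q_Ny,A^pP_Nz),\qquad F_N'(v;y,z)=b(Q_Ny,v,A^pP_Nz).$$

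**Lemma 5.** Let $s>2$, $r>2$ and $r'\le2p-\frac12$. For $\Lambda\ge2$,
$$|F_N(v;y,z)|+|F'_N(v;y,z)|\lesssim\Lambda^{2p-r-r'}\log\Lambda\ |v|_s\,[y]_r\,[z]_{r'} .$$

*Proof.* Recall that $\|v\|_{C^1}\lesssim|v|_s$. The bound on $F_N'$ follows from $|Q_Ny|\lesssim\Lambda^{-r}[y]_r$ and $|A^pP_Nz|\lesssim\Lambda^{2p-r'}[z]_{r'}$.

For $F_N$, by approximation it suffices to consider finite sums of eigenfunctions. For such $x,y$, put
$$c_v(x,y)=b(v,y,Ax)-b(v,Ay,x)=b(v,y,Ax)+b(v,x,Ay).$$
The field $v\cdot\nabla x-x\cdot\nabla v$ belongs to $H$, so it is orthogonal to the gradient $(A+\Delta)y$. Therefore
$$b(v,x,Ay)=b(v,x,-\Delta y)+b(x,v,(A+\Delta)y),$$
and likewise with $x$ and $y$ exchanged. Since $v$ is divergence-free and vanishes on any boundary,
$$b(v,x,-\Delta y)+b(v,y,-\Delta x)=\sum_{i,j}\int\partial_iv_j\,(\partial_jx\cdot\partial_iy+\partial_jy\cdot\partial_ix).$$
Thus $|c_v(x,y)|\lesssim|v|_s(|x||y|_2+|x|_1|y|_1+|x|_2|y|)$. In particular,
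$$|c_v(x,y)|\lesssim|v|_s\,|x|\,|y|_2\qquad\text{if }x\in P_NH,\ y\in Q_NH. \tag{4}$$

For $0<t\le1/\Lambda$ set
$$x_t=e^{t(A-\Lambda^2)}A^pP_Nz,\qquad y_t=e^{-t(A-\Lambda^2)}Q_Ny,\qquad g(t)=\min\{\Lambda,(t\Lambda)^{-1}\}.$$
On the $n$th cluster, the exponential factors are at most $e^{-t\Lambda(|n-\Lambda|-1)_+}$. Summing over clusters gives
$$|x_t|^2\lesssim\Lambda^{4p-2r'-1}g(t)[z]_{r'}^2,\qquad |y_t|_2^2\lesssim\Lambda^{3-2r}g(t)[y]_r^2 .$$
Now $\frac d{dt}b(v,y_t,x_t)=c_v(x_t,y_t)$ and $|y_t|_1\le\Lambda^{-1}|y_t|_2$. By (4),
$$|F_N(v;y,z)|\lesssim|v|_s\Big(\Lambda^{-1}|x_{1/\Lambda}||y_{1/\Lambda}|_2+\int_0^{1/\Lambda}|x_t||y_t|_2\,dt\Big).$$
The claim follows from $g(1/\Lambda)=1$ and $\int_0^{1/\Lambda}g=(1+\log\Lambda)/\Lambda$. ∎

Let $Z(t)=\int_0^te^{-\nu(t-t')A}A^{-\gamma}dW(t')$. Its modes are independent centered Gaussian processes, with variances
$$c_k(t)=\frac{1-e^{-2\nu\lambda_kt}}{2\nu\lambda_k^{1+2\gamma}} .$$

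**Lemma 6.** For deterministic $v\in V^s$ with $s>2$, and each $\varepsilon>0$,
$$\mathbb E\,F_N(v;Z(t),Z(t))^2+\mathbb E\,F'_N(v;Z(t),Z(t))^2\lesssim\Lambda^{2\sigma-1+\varepsilon}|v|_s^2 .$$

*Proof.* By independence of the modes,
$$\mathbb EF_N^2=\sum_{j\le N<k}\lambda_j^{2p}c_jc_k\,b(v,e_k,e_j)^2\lesssim\Lambda^{2\sigma-4}\sum_{j\le N<k}b(v,e_k,e_j)^2 .$$
Fix $j\le N$. By antisymmetry and Bessel's inequality, the sum over $k$ is $\lesssim\Lambda^2|v|_s^2$.

Also $c_v(e_j,e_k)=(\lambda_j-\lambda_k)b(v,e_k,e_j)$. So (4) and duality give
$$\sum_{k>N}(1-\lambda_j/\lambda_k)^2\,b(v,e_k,e_j)^2\lesssim|v|_s^2 .$$
Together these bounds imply
$$\sum_{k>N}b(v,e_k,e_j)^2\lesssim\Lambda^2\big(1+\Lambda-\sqrt{\lambda_j}\big)^{-2}|v|_s^2 .$$
By Lemma 4(i), the sum over $j\le N$ is $\lesssim\Lambda^{3+\varepsilon}|v|_s^2$.

For $F'_N$, Bessel's inequality gives directly $\sum_{j\le N}\sum_kb(e_k,v,e_j)^2\lesssim\Lambda^2|v|_s^2$. ∎

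## 4. Splitting the solution

In this section we assume (1), but only that $U_0\in V^r$ for every $r<2\gamma-\frac12$. Write
$$U=Z+h+R,\qquad h(t)=e^{-\nu tA}U_0,\qquad R(t)=-\int_0^te^{-\nu(t-t')A}f(t')\,dt',\qquad f=B(U).$$
Fix exponents with
$$\max\{2,2\gamma-\tfrac12\}<s<2\gamma,\qquad s-\tfrac12<s_0<2\gamma-\tfrac12,\qquad \theta=\tfrac12(s-s_0).$$
Then $0<\theta<\frac14$ and $s_0>\max\{\frac32,2\gamma-1\}$.

**Lemma 7.** For sufficiently small $\kappa>0$, the following hold almost surely.

(a) $U\in C([0,T];V^{s_0})$ and $|U(t)|_s+\|f(t)\|_{H^{s-1}}\lesssim t^{-\theta}$.

(b) $[R(t)]_{2\gamma+\kappa}\lesssim t^{-\theta}$, $\ [h(t)]_{2\gamma+\kappa}\lesssim t^{-1/2-\kappa}$, and $|h(t)+R(t)|_{2\gamma+\kappa/2}\lesssim t^{-1/3}$.

(c) $[Z]_{2\gamma-\varepsilon}\in L^q(0,T)$ for all $\varepsilon>0$ and $q<\infty$.

*Proof.* (a) Abbreviate $C([0,T];V^r)$ to $CV^r$. Kolmogorov's criterion gives $Z\in CV^r$ for $r<2\gamma$, and clearly $h\in CV^{s_0}$. If $f\in CV^r$, semigroup smoothing gives $R\in CV^{r'}$ for $r'<r+2$.

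From $U\in CV^1$ and $H^{1/2}\subset L^4$ we get $f\in CV^{-1/2}$, hence $U\in CV^{5/4}$. For $r>1$, $H^r$ is an algebra and
$$\|B(u)\|_{H^{r-1}}\lesssim\|u\otimes u\|_{H^r}\lesssim\|u\|_\infty\|u\|_{H^r}.$$
So $U\in CV^r$ implies $R\in CV^{r'}$ for $r'<r+1$, with the additional restriction $r'<\frac52$ in case (W). Iteration gives $U\in CV^{s_0}$ and $R\in CV^s$. Since $|h(t)|_s\lesssim t^{-\theta}$, part (a) follows.

(b) By (a), $|\Pi_nf(t)|\lesssim n^{1-s}t^{-\theta}$ in case (P). By Lemma 4(ii), $|\Pi_nf(t)|\lesssim n^{-1}t^{-\theta}$ in case (W). Moreover,
$$\int_0^te^{-cn^2(t-t')}t'^{-\theta}dt'\lesssim n^{-2}t^{-\theta}.$$
Thus $t^\theta|\Pi_nR(t)|$ is $O(n^{-1-s})$ in case (P) and $O(n^{-3})$ in case (W). In each case the decay exponent exceeds $2\gamma+\frac12$, which proves the bound on $R$. The bounds involving $h$ follow by semigroup smoothing from $U_0\in V^{2\gamma-1/2-\kappa}$.

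(c) Lemma 4(i) gives $\mathbb E|\Pi_nZ(t)|^2\lesssim n^{-1-4\gamma+\varepsilon}$. By equivalence of Gaussian moments,
$$\mathbb E[Z(t)]_{2\gamma-\varepsilon}^q\lesssim\sum_nn^{-q\varepsilon/2},$$
which is finite for large $q$. ∎

For every $q>2\gamma$ we obtain
$$\lambda_N^{2\gamma-q}\int_0^T|U^N|_q^2\,dt\ \xrightarrow{P}\ \frac{T}{2\nu\ell(q-2\gamma)}. \tag{5}$$
Indeed, with $Z$ in place of $U$, the mean converges to this limit by Weyl's law. The variance is $\lesssim\lambda_N^{4\gamma-2q}\sum_{k\le N}\lambda_k^{2(q-2\gamma-1)}\to0$. The contribution of $h+R$ is negligible by Lemma 7(b).

## 5. Proof of Theorem 1

Put $M_N=\int_0^T\langle A^{p-\gamma}U^N,dW\rangle$. The equation gives
$$\tilde\nu_N-\nu=-\frac{M_N}{D_N},\qquad\check\nu_N-\tilde\nu_N=\frac{\check E_N}{D_N},\qquad\hat\nu_N-\tilde\nu_N=\frac{\hat E_N}{D_N},$$
where
$$\check E_N=\int_0^T\big[F_N(U;U,U)+F'_N(U^N;U,U)\big]dt,\qquad\hat E_N=\int_0^T\langle A^pU^N,f\rangle\,dt .$$
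By (5), in probability,
$$\Lambda^{-\sigma-2}D_N\to\frac{T}{4\nu\ell(1+a)},\qquad\Lambda^{-2\sigma}\langle M_N\rangle\to\frac{T}{4\nu\ell(1+2a)}. \tag{6}$$
The central limit theorem for continuous local martingales gives (2) for $\tilde\nu_N$, as in [CG]. It remains to prove $\check E_N=o_P(\Lambda^\sigma)$.

Substitute $U=Z+h+R$ in the last two arguments of $F_N$ and $F'_N$. This produces nine pairs. Below, $(F,v)$ denotes either $(F_N,U)$ or $(F_N',U^N)$.

**Pairs other than $(Z,Z)$ and $(h,h)$.** Apply Lemma 5 with exponent $2\gamma-\kappa/2$ for $Z$ and exponent $2\gamma+\kappa$ for $h$ and $R$. Choose $\kappa<\frac12-2\theta$. The resulting functions of time are integrable, by Lemma 7 and Hölder's inequality. These seven pairs contribute $O(\Lambda^{\sigma-\kappa/2}\log\Lambda)$ almost surely.

**The pair $(Z,Z)$.** Here we expand the coefficient $v$. Let $K=\lceil\Lambda^{1/2}\rceil$ and $2<s'<s$. The tail satisfies
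$$|Q_Kv(t)|_{s'}\lesssim\Lambda^{-(s-s')/4}t^{-\theta}.$$
By Lemmas 5 and 7(c), for small $\varepsilon$,
$$\int_0^T|F(Q_Kv;Z,Z)|\,dt\lesssim\Lambda^{\sigma+2\varepsilon-(s-s')/4}\log\Lambda=o(\Lambda^\sigma).$$
For the first $K$ modes, Cauchy–Schwarz separates the coefficient from the Gaussian forms:
$$\Big|\int_0^TF(P_Kv;Z,Z)\,dt\Big|^2\le\int_0^T|U|_s^2\,dt\cdot\sum_{l\le K}\int_0^TF(\lambda_l^{-s/2}e_l;Z,Z)^2dt .$$
The first factor is almost surely finite. By Lemma 6, the second has expectation $O(K\Lambda^{2\sigma-1+\varepsilon})=o(\Lambda^{2\sigma})$.

**The pair $(h,h)$.** This is the only step that uses $U_0\in V^{2\gamma-1/2}$. That assumption gives $h\in L^2(0,T;V^q)$ with $q=2\gamma+\frac12$. Using antisymmetry for $F_N'$ and $\|v\|_\infty\lesssim|U|_{s_0}$, we get
$$|F(v;h,h)|\lesssim|Q_Nh|_1|P_Nh|_{2p}+|Q_Nh||P_Nh|_{2p+1}\lesssim\Lambda^\sigma|Q_Nh|_q|h|_q .$$
The time integral is $o(\Lambda^\sigma)$ by dominated convergence. This proves the first two assertions.

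**Sharpness.** On the torus of side $2\pi$, let $n_j=2^j$ and $a_j=jn_j^{1/2-2\gamma}$. Put
$$v_0=(\cos x_2,0),\quad\phi_j=(0,\sin n_jx_1),\quad\psi_j=(n_j^{-1}\sin n_jx_1\sin x_2,\ \cos n_jx_1\cos x_2).$$
These are Stokes eigenfunctions with eigenvalues $1$, $n_j^2$ and $n_j^2+1$. Take
$$U_0=v_0+\sum_{j\ge j_0}a_j(\phi_j+\psi_j).$$
Then $U_0\in V^r$ for all $r<2\gamma-\frac12$. So every step above applies, except the one for $(h,h)$.

Write $n=n_j$, and let $N$ be the number of eigenvalues that are at most $n^2$. By orthogonality in $x_1$, only the pair $(\psi_j,\phi_j)$ contributes to $F_N(v_0;h,h)$. Since $b(v_0,\psi_j,\phi_j)=-\pi^2n$,
$$\int_0^TF_N(v_0;h,h)\,dt\sim-\frac{\pi^2}{2\nu}a_j^2n^{2p-1}=-\frac{\pi^2}{2\nu}j^2\Lambda^\sigma .$$
We have $|Q_Nh|_1\le Ca_jne^{-\nu n^2t}$ and $|P_Nh|_{2p}\le Ca_jn^{2p}$, with $C$ deterministic and independent of $j_0$. Since $U$ is continuous in $L^\infty$,
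$$\int_0^T|F_N(U-v_0;h,h)|\,dt\le C^2\nu^{-1}\big(\|U_0-v_0\|_\infty+o(1)\big)j^2\Lambda^\sigma .$$
Finally,
$$\int_0^T|F_N'(U^N;h,h)|\,dt\lesssim a_j^2n^{2p}\int_0^Tt^{-\theta}e^{-\nu n^2t}dt=o(j^2\Lambda^\sigma).$$
For large $j_0$, the norm $\|U_0-v_0\|_\infty$ is small and the first term dominates. Hence $N(\check\nu_N-\nu)\to-\infty$ in probability along this subsequence. ∎

## 6. Proof of Theorem 2

We give the observer the high-mode noise $Q_NW$ in addition to $U^N$. A lower bound for this larger experiment also holds for the original one.

For $\nu'>0$ and $x\in C([0,T];P_NH)$, consider
$$dy+\big(\nu'Ay+Q_NB(x+y)\big)dt=A^{-\gamma}Q_NdW,\qquad y(0)=Q_NU_0 .$$
After subtracting the stochastic convolution, this is a deterministic 2D Navier–Stokes system on $Q_NH$ with a $C^1$ background flow. The standard Galerkin and energy argument gives a unique solution $Y_{\nu'}(x,Q_NW)\in C([0,T];H)\cap L^2(0,T;V^1)$. It is a measurable, non-anticipative functional of its arguments.

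By uniqueness, under viscosity $\nu'$ we have $Q_NU=Y_{\nu'}(U^N,Q_NW)$. Conditionally on $Q_NW$, the process $U^N$ is therefore a finite-dimensional process of diffusion type. Its noise is constant and nondegenerate, and its drift is bounded on $[0,T]$ along every continuous path.

Girsanov's theorem [LS, Theorem 7.7] shows that the laws of $(U^N,Q_NW)$ for different viscosities are equivalent. Under $\nu$, the log-likelihood ratio for $\nu'=\nu+\tau/N$ is
$$-\int_0^T\langle\Theta,dW\rangle-\frac12\int_0^T|\Theta|^2dt,\qquad\Theta=\frac\tau NA^{1+\gamma}U^N+A^\gamma P_N\big(B(U+\delta)-B(U)\big),$$
where $\delta=Y_{\nu'}(U^N,Q_NW)-Q_NU$. This difference solves
$$\dot\delta+\nu'A\delta+Q_N\big(B(U+\delta)-B(U)\big)=-\frac\tau NAQ_NU,\qquad\delta(0)=0 .$$

Test with $\delta$. The nonlinear term reduces to $b(\delta,U,\delta)$, and $\|\nabla U\|_\infty\in L^1(0,T)$ by Lemma 7(a). Gronwall's lemma gives
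$$\sup_t|\delta|^2+\int_0^T|\delta|_1^2\,dt\lesssim N^{-2}\int_0^T|Q_NU|_1^2\,dt\lesssim\Lambda^{-2-2s_0}.$$
By the Sobolev and Ladyzhenskaya inequalities,
$$|P_N(B(U+\delta)-B(U))|\lesssim\big(|U|_{s_0}+\Lambda|\delta|\big)|\delta|_1 .$$
So the second term of $\Theta$ has $L^2(0,T;H)$ norm $O(\Lambda^{2\gamma-1-s_0})$, which tends to zero almost surely.

By (5), the log-likelihood ratio therefore equals $\tau\Delta_N-\frac12\tau^2\mathcal I+o_P(1)$, where
$$\Delta_N=-\frac1N\int_0^T\langle A^{1+\gamma}U^N,dW\rangle\xrightarrow{d}\mathcal N(0,\mathcal I),\qquad\mathcal I=\frac{T\ell}{4\nu}=\frac{\pi T}{\nu|\mathcal D|}.$$
This is local asymptotic normality. The stated lower bound is then the Hájek–Le Cam minimax theorem [VW, Theorem 3.11.5].

For $\alpha=\gamma$, Section 5 gives $N(\check\nu_N-\nu)=\mathcal I^{-1}\Delta_N+o_P(1)$. By Le Cam's third lemma, $N(\check\nu_N-\nu)-\tau$ converges in law to $\mathcal N(0,\mathcal I^{-1})$ under $\nu+\tau/N$. Hence equality holds. ∎

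## 7. Proof of Theorem 3(a)

Put $w=U^N$. We must show that $\int_0^Tb(w,w,A^pw)\,dt=o_P(\Lambda^\sigma)$. With $J=(-\Delta)^{1/2}$, define
$$\mathcal T(v,x,y)=\int\big[J^p(v\cdot\nabla x)-v\cdot\nabla J^px\big]\cdot J^py .$$
Then $\mathcal T(w,w,w)=b(w,w,A^pw)$. For wave vectors $k,l$,
$$\big||k+l|^p-|l|^p\big|\,|l|\lesssim|k||l|^p+|k|^p|l| .$$
Young's convolution inequality gives the usual Kato–Ponce type bound, for $2<s'<s$:
$$|\mathcal T(v,x,y)|\lesssim\big(|v|_{s'}|x|_p+|v|_p|x|_{s'}\big)|y|_p. \tag{7}$$
From $\mathbb E|P_NZ|_p^2\lesssim\Lambda^\sigma$ and Lemma 7(b) we also have
$$\int_0^Tt^{-\theta}|P_NZ|_p^2\,dt=O_P(\Lambda^\sigma),\qquad\int_0^Tt^{-\theta}|P_N(h+R)|_p^2\,dt=o(\Lambda^\sigma). \tag{8}$$

We again expand the coefficient. Fix $K$ and put $v=P_KU$. For $N\ge K$,
$$\mathcal T(w,w,w)=\mathcal T(w-v,w-v,w)-\mathcal T(v,v,w)+\sum_{l\le K}\langle U,e_l\rangle\,\mathcal S_l(w,w),$$
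where $\mathcal S_l(x,y)=\mathcal T(e_l,x,y)+\mathcal T(x,e_l,y)$.

By (7) and (8), the time integral of the first term is at most $K^{-(s-s')/2}O_P(\Lambda^\sigma)$, with the $O_P$ factor independent of $K$. For fixed $K$, the second term contributes $O_P(\Lambda^{\sigma/2})$.

Since $p>s'$, (7) gives $|\mathcal S_l(x,y)|\le C_l|x|_p|y|_p$. By (8), we may replace $w$ by $P_NZ$ in the last sum. The coefficients $\langle U,e_l\rangle$ are bounded in time. Letting first $N\to\infty$ and then $K\to\infty$, it therefore suffices to prove, for each $l$,
$$\sup_t\mathbb E\,\big|\mathcal S_l(P_NZ,P_NZ)\big|=o(\Lambda^\sigma). \tag{9}$$

The form $\mathcal S_l$ is bounded on $V^p$. Wick's formula thus bounds the variance by
$$2C_l^2\sum_{k\le N}(\lambda_k^pc_k)^2\lesssim\sum_{k\le N}\lambda_k^{\sigma-2}=o(\Lambda^{2\sigma}).$$

The mean is $\sum_{k\le N}c_k\mathcal S_l(e_k,e_k)$. For a complex Fourier mode $\phi$, the two terms in $\mathcal T(e_l,\phi,\bar\phi)$ cancel. Also $\mathcal T(\phi,e_l,\bar\phi)=0$, because $\phi\otimes\bar\phi$ is constant. So $\mathcal S_l$ has trace zero on each eigenspace of $A$.

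Since $c_k$ depends only on $\lambda_k$, only the last, possibly incomplete, eigenspace contributes to the mean. By Lemma 4(i), it contributes $O(\Lambda^{1+\varepsilon}\Lambda^{\sigma-2})$. This proves (9). ∎

## 8. Proof of Theorem 3(b) and (c)

We need a boundary Weyl law for the Stokes operator. An analogous law for the Dirichlet Laplacian is due to Ozawa [O]. Note that $2p-3=4\alpha-1>1$.

**Lemma 8.** For $f\in\mathcal X$,
$$\Lambda^{3-2p}|P_Nf|_{p-1}^2\to\frac{2}{\pi(2p-3)}\int_{\partial\mathcal D}|f|^2 .$$
The left side is bounded by $C\|f\|_{H^1}^2$.

*Proof.* The bound follows from Lemma 4(ii). Put $\beta=\int_{\partial\mathcal D}|f|^2$ and $f_k=\langle f,e_k\rangle$. Define
$$\mathcal E_f(\mu)=\min_{u\in V^1}\big(|u|_1^2+\mu^2|f-u|^2\big)=\sum_k\frac{\mu^2\lambda_k}{\lambda_k+\mu^2}f_k^2 .$$
Lemma 4(ii) gives $\mathcal E_f(\mu)\lesssim\mu\|f\|_{H^1}^2$. We claim that $\mathcal E_f(\mu)/\mu\to\beta$ as $\mu\to\infty$.

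For the lower bound, let $u$ be the minimizer and $w=f-u$. Choose a smooth field $m$ with $|m|\le1$ and $m=\mathbf n$ on the boundary. Then
$$\mu\beta=\mu\int\operatorname{div}(m|w|^2)\le2\mu\|w\|_{L^2}\|\nabla w\|_{L^2}+C\mu\|w\|_{L^2}^2\le\mathcal E_f(\mu)+O(\mu^{1/2}).$$

For the upper bound we may assume that $f$ is smooth. Indeed, smooth fields are dense in $\mathcal X$, and the quadratic forms $\mathcal E_f(\mu)/\mu$ are uniformly bounded there.

Let $d$ be the distance to the boundary. Since $f$ is tangential, $f=g\nabla^\perp d$ on the boundary, for a smooth $g$ supported in a thin collar. Set
$$w=\nabla^\perp\big(\mu^{-1}g(1-e^{-\mu d})\big).$$
Then $f-w\in V^1$. Pointwise, both $\mu|w|$ and $|\nabla w|$ equal $\mu|g|e^{-\mu d}+O(1)$. Testing with $u=f-w$ gives $\mathcal E_f(\mu)\le\mu\beta+o(\mu)$. The claim follows.

Now let $S(\lambda)=\sum_{\lambda_k\le\lambda}\lambda_kf_k^2$. The claim says that $x^{1/2}\int(\lambda+x)^{-1}dS(\lambda)\to\beta$. The Tauberian theorem for Stieltjes transforms [BGT, Theorem 1.7.4] gives $\lambda^{-1/2}S(\lambda)\to2\beta/\pi$. Integration by parts yields
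$$\Lambda^{3-2p}\int_{[0,\Lambda^2]}\lambda^{p-2}\,dS(\lambda)\to\frac{2\beta}{\pi(2p-3)} .$$
By Lemma 4(ii), omitting part of the last eigenspace changes the left side by $O(\Lambda^{-1})$. ∎

**The bias.** Take $f=B(U)$. By Lemma 7(a), $f\in L^2(0,T;\mathcal X)$, so $\mathcal B<\infty$. Write
$$U=-\nu^{-1}A^{-1}f+Z+h+\rho,\qquad\rho=R+\nu^{-1}A^{-1}f .$$
We show that $Z$, $h$ and $\rho$ each contribute $o_P(\Lambda^{2p-3})$ to $\hat E_N=\int_0^T\langle A^pP_NU,f\rangle dt$.

By Lemma 4(ii), $\|e_k\|_{\mathcal X'}\lesssim\lambda_k^{-1/2}$ in the dual Hilbert space $\mathcal X'$. Independence of the modes gives
$$\mathbb E\|A^pP_NZ\|_{\mathcal X'}^2\lesssim\sum_{k\le N}\lambda_k^{2p-2\gamma-2}\lesssim\Lambda^{2(2p-2\gamma-1)} .$$
Since $\gamma>1$, the contribution of $Z$ is $o_P(\Lambda^{2p-3})$.

For $h$, we have
$$\int_0^T|\Pi_nh||\Pi_nf|\,dt\lesssim n^{-s_0-1}\int_0^Te^{-cn^2t}t^{-\theta}dt\lesssim n^{-s_0-3+2\theta}=o(n^{-4}).$$

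For $\rho$, extend $f$ by zero to negative times. Then $\rho(t)=\int_0^\infty e^{-\nu rA}\big(f(t)-f(t-r)\big)dr$. By Lemma 4(ii) and continuity of translations in $L^2$,
$$\|\Pi_n\rho\|_{L^2(0,T;H)}\lesssim n^{-1}\int_0^\infty e^{-cn^2r}\|f-f(\cdot-r)\|_{L^2(0,T;\mathcal X)}\,dr=o(n^{-3}).$$
Hence $\int_0^T|\Pi_n\rho||\Pi_nf|\,dt=o(n^{-4})$ as well. Multiplying by $n^{2p}$ and summing over $n\le\Lambda+1$ disposes of $h$ and $\rho$.

The remaining term is $-\nu^{-1}\int_0^T|P_Nf|_{p-1}^2dt$. Lemma 8 and dominated convergence give
$$\Lambda^{3-2p}\hat E_N\ \xrightarrow{P}\ -\frac{2\mathcal B}{\pi\nu(4\alpha-1)}. \tag{10}$$
Divide by $D_N$ and use (6), together with $\tilde\nu_N-\nu=O_P(\lambda_N^{-1})$. This gives the limit in (b).

**Positivity of $\mathcal B$.** Suppose $u\in V^s$ and $B(u)$ has zero trace. Then $B(u)$ and $u\cdot\nabla u$ both lie in $H_0^1$ and have the same curl. They therefore have the same pairing with $\nabla^\perp(x_1x_2)=(-x_1,x_2)$.

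This field is also a gradient, so its pairing with $B(u)$ vanishes. Consequently
$$0=\int(u\cdot\nabla u)\cdot(-x_1,x_2)=\int(u_1^2-u_2^2)=\langle Gu,u\rangle,\qquad Gu:=P_H(u_1,-u_2).$$
The operator $G$ is bounded and symmetric on $H$. It is nonzero, as one sees by taking $u=\nabla^\perp(\chi\sin kx_2)$ with a nonzero bump function $\chi$ and $k$ large.

On the event $\{\mathcal B=0\}$, the continuous semimartingale $\langle GU,U\rangle$ vanishes identically. Its quadratic variation is $4\int_0^T|A^{-\gamma}GU|^2dt$. So $GU\equiv0$ almost surely on this event.

Choose $k$ with $Ge_k\ne0$. On the same event, $\langle U,Ge_k\rangle\equiv0$. But this process has quadratic variation $T|A^{-\gamma}Ge_k|^2>0$. Hence $\mathbb P(\mathcal B=0)=0$, and (b) is proved.

**The case $\gamma\ge5/4$.** The proof of Lemma 7(a) applies with $s_0=2$, $s=\frac94$ and $\theta=\frac18$. The proofs of (10) and of $\mathcal B>0$ are then unchanged.

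We have $\|\Pi_n(h+R)\|_{L^2(0,T;H)}\lesssim n^{-3}$ and $\mathbb E|P_NZ|_{p+1}^2\lesssim\Lambda^{2p+2-4\gamma}$. These give $D_N=O_P(\Lambda^{2p-3})$. Also
$$\langle M_N\rangle\lesssim(1+\Lambda^{4a})D_N=o_P(\Lambda^{2(2p-3)}).$$
If $\hat\nu_N$ were consistent, then $\hat E_N=(\hat\nu_N-\nu)D_N+M_N$ would be $o_P(\Lambda^{2p-3})$. This contradicts (10) and proves (c). ∎
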